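# The minimal set of a generic Kuperberg flow has dimension 8/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal set of every generic Kuperberg flow has Hausdorff and box dimension exactly 8/3. Its 8/3-dimensional Hausdorff measure is zero, positive and finite, or infinite according as an explicit local invariant is less than, equal to, or greater than 1. We prove the corresponding results for degenerate flows of finite type, and show that the minimal set of every smooth Kuperberg flow has volume zero.

## 1. Introduction

### Known results

K. Kuperberg [K] constructed a $C^\infty$ plug without periodic orbits. Its flow has a unique minimal set $\Sigma$ (Ghys [G], Matsumoto [Ms]). This set lies in the closure $\mathfrak M$ of the orbit of the notched Reeb cylinder. Examples with $\Sigma=\mathfrak M$ appear in [G] and [KK], and Hurder and Rechtman [HR1, Theorem 17.1] proved this equality for their class of *generic* flows.

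The best previous result on the size of $\Sigma$ is due to Ingebretson [I]. For an explicit family of flows given by fixed quadratic formulas, he obtains volume zero and
$$2<\dim_H\Sigma<3 .$$
For one member of the family he reports $2.40105<\dim_H\Sigma<2.51826$. He asks what holds for all generic flows (§13.5), and poses the problem of showing that the Hausdorff measure in the critical dimension is positive and finite (§13.2).

The survey [HR3, §4] records $2<\dim_H\Sigma<3$ and says that the dimension appears to depend sensitively on the construction. It also asks whether $\Sigma=\mathfrak M$ when the vertical component of the field vanishes to higher order. I know of no later improvement.

### New results

**Theorem 1.** *For every generic Kuperberg flow, $\dim_H\Sigma=\dim_B\Sigma=8/3$.*

This is incompatible with the numerical upper bound in [I]; Section 7 locates the discrepancy. To state the general theorem we recall the construction (see [HR2, §§2–3] for full details).

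Let $W=[1,3]\times(\mathbb R/2\pi\mathbb Z)\times[-2,2]$, with coordinates $(r,\theta,z)$. The *Wilson field* is $f\,\partial_\theta+g\,\partial_z$, where $f$ and $g$ are smooth functions of $(r,z)$. The function $f$ is odd in $z$, vanishes near $\partial W$, and has $f(2,-1)>0$. The function $g\ge0$ is even in $z$ and vanishes exactly at $(2,\pm1)$. The two periodic orbits $O_1,O_2$, at $z=-1$ and $z=1$, bound the *Reeb cylinder* $\{r=2,\ |z|\le1\}$.

Let $\mathbb A=\{z=-2\}$. One chooses disjoint discs $D_1,D_2\subset\mathbb A$ and embeddings $\sigma_j:D_j\times[-2,2]\to W$ that send vertical segments to arcs of Wilson orbits. The *entry faces* $\sigma_j(D_j)$ are transverse to the field. There are interior points $w_j=(2,\theta_j)\in D_j$ with $\sigma_j(w_j)\in O_j$, and the *radius inequality* holds:
$$r(\sigma_jw)<r(w)\qquad\text{for } w\in D_j\setminus\{w_j\}.$$

The plug $K$ is obtained by removing the images of the $\sigma_j$ (the *inserted regions*) and gluing the sets $D_j\times[-2,2]$ in their place. An orbit in $K$ follows Wilson orbits, with two kinds of jump:

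- from an entry point $\sigma_j(w)$ it jumps to $w$;
- from a top point $(w,2)$ with $w\in D_j$ it jumps to $\sigma_j(w,2)$.

**Definition.** Let $d,m\ge2$ be even. The flow has *type $(d,m)$* if both of the following hold.

1. $G(x,y):=(g/f)(2+x,-1+y)=G_0(x,y)+O(|(x,y)|^{d+1})$, where $G_0$ is a positive definite form of degree $d$.
2. Near $w_j$, the curve $\{w:r(\sigma_jw)=2\}$ is $r=2+q_j(\theta-\theta_j)^m+O(|\theta-\theta_j|^{m+1})$, with $q_j>0$.

Generic flows have type $(2,2)$. These two nondegeneracy conditions are part of [HR1, Hypotheses 12.2 and 17.2], and we use no other generic hypothesis. Put
$$s=\frac1{m(d-1)+1},\qquad t=1-s,\qquad c=(d-1)\int_{\mathbb R}\frac{dv}{G_0(1,v)},$$
$$\kappa=\frac{(cm)^s}{2\pi m}\,\mathrm B(ds,t)\,\big(q_1^{-t/m}+q_2^{-t/m}\big),$$
where $\mathrm B$ is the beta function.

**Theorem 2.** *For a Kuperberg flow of type $(d,m)$:*

*(a) $\Sigma=\mathfrak M$.*

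*(b) $\displaystyle\dim_H\Sigma=\dim_B\Sigma=3-\frac1{m(d-1)+1}$.*

*(c) $\mathcal H^{3-s}(\Sigma)$ is zero if $\kappa<1$, positive and finite if $\kappa=1$, and infinite if $\kappa>1$.*

Theorem 1 is the case $d=m=2$. In that case, if $G_0=Ax^2+2Bxy+Cy^2$, then
$$\kappa=\frac{\mathrm B(2/3,2/3)}{4\pi}\Big(\frac{2\pi}{\sqrt{AC-B^2}}\Big)^{1/3}\big(q_1^{-1/3}+q_2^{-1/3}\big).$$
The form $G_0$ is a free choice in the construction, and rescaling it gives every value $\kappa>0$. So the statement proposed in [I, §13.2] is false in general, and holds exactly when $\kappa=1$.

**Theorem 3.** *For every smooth Kuperberg flow, with no assumption on its type, $\Sigma$ has volume zero.*

The value $8/3$ arises as follows. We reduce the flow to a map of an annulus. At radial distance $a$ from the Reeb cylinder, the dominant part of this map has about $a^{-1}$ branches, each expanding by about $a^{-3/2}$. The radius inequality forces $a\to0$ along every infinite orbit. Multiplicative constants therefore do not affect the transverse dimension, which is $2/3$. A similar mechanism underlies Good's theorem [Go] that continued fractions with digits tending to infinity form a set of dimension $1/2$.

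**Conventions.** The parameter $\epsilon>0$ is always small. Implied constants depend on the flow and on fixed exponents, but not on $\epsilon$ unless stated. We use
$$s\le\tfrac13,\qquad \tfrac1{ms}=d-1+\tfrac1m,\qquad ds=s+\tfrac tm<1,$$
and, by the substitution $v^m\mapsto v$,
$$\int_0^\infty\frac{v^{(m-1)s}\,dv}{(1+v^m)^{1+t/m}}=\int_0^1\frac{v^{(m-1)s}\,dv}{(1-v^m)^{s}}=\frac{\mathrm B(ds,t)}m.\tag{1}$$
We also use the $5r$-covering theorem [Ma, Theorem 2.1] and the slicing inequality [Ma, Theorem 7.7]: for a real Lipschitz function $F$,
$$\int^*\mathcal H^\alpha(E\cap\{F=a\})\,da\lesssim \operatorname{Lip}(F)\,\mathcal H^{1+\alpha}(E).\tag{2}$$

## 2. Reduction to a map of an annulus

This section applies to every smooth Kuperberg flow. We quote one dynamical fact: the minimal set $\Sigma$ is the closure of the orbit of $w_1$ ([G], [Ms]; see [HR3, §3]).

On $\mathbb A$ write $\xi=r-2$ and $dA=d\xi\,d\theta$. For $w\in D_j$ put $x(w)=r(\sigma_jw)-2$. By the radius inequality and compactness,
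$$\text{for each }\delta>0,\quad \xi-x\text{ has a positive lower bound on }(D_1\cup D_2)\cap\{\xi\ge\delta\}.\tag{3}$$
The next lemma is standard [K, G, HR1].

**Lemma 4.** *Let $w\in\mathbb A$, with $\xi(w)>0$ or $w=w_1$. The orbit of $w$ in $K$ runs through all arcs of the Wilson orbit of $w$ outside the inserted regions, including their endpoints. Between these arcs it stays in $\{r>2\}$.*

*Proof.* Fix $\delta>0$. A Wilson orbit with $\xi\ge\delta$ meets the entry faces finitely often and, by symmetry, ends directly above its starting point. By (3), each jump from an entry face increases $r$ by a definite amount. We may therefore use downward induction on $r$.

After a jump from $\sigma_j(w')$ to $w'$, the inductive hypothesis brings the orbit to $(w',2)$. It then jumps to $\sigma_j(w',2)$, which starts the next arc of the original Wilson orbit. This proves the case $\xi(w)>0$.

The Wilson orbit of $w_1$ never meets $O_1\cup O_2$. So every jump from it lands in $\{\xi>0\}$, where the first case applies. ∎

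Let $Z=\Sigma\cap\mathbb A$. Then $Z\subset D_1\cup D_2$, because the rest of $\mathbb A$ is the entrance of the plug. The forward orbit of $w_1$ is dense in $\Sigma$ and stays in $\{r\ge2\}$. Looking at points just before an entry face, we obtain
$$x\ge0\quad\text{on }Z.$$

If $w\in D_j$ and $x(w)>0$, let $P(w)\in\mathbb A$ be the starting point of the Wilson orbit through $\sigma_j(w)$. Then $\xi(Pw)=x(w)$, and Lemma 4 gives
$$w\in Z\iff Pw\in Z.\tag{4}$$

**Lemma 5.** *Let $V\subset\mathbb A$ be open, with $Z\cap V$ nonempty and relatively compact in the interior of $D_1\cup D_2$. Then*
$$\mathcal H^{1+\alpha}(\Sigma)\asymp\mathcal H^\alpha(Z\cap V),\qquad \overline{\dim}_B\Sigma\le1+\overline{\dim}_B(Z\cap V),$$
*with constants depending on $V$ and $\alpha>0$.*

*Proof.* A flow box identifies $(Z\cap V)\times(-\delta,\delta)$ with a relatively open subset of $\Sigma$, by a bi-Lipschitz map. By minimality and compactness, finitely many flow translates of this subset cover $\Sigma$. Product coverings give the upper bounds, and (2) gives the lower bound. ∎

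### Coordinates

The function $\xi-x$ has a minimum at $w_j$, so $dx=d\xi$ there. Put $y(w)=1-|z(\sigma_jw)|$. By transversality, $(x,y)$ is a chart near $w_j$. So is $(x,\phi)$, where $\phi=\pm(\theta-\theta_j)$ and the sign is chosen so that $\partial_\phi y(w_j)>0$. Write $\rho=|x|+|\phi|$, and define
$$\mathbb A_\epsilon=\{0<\xi<\epsilon\},\qquad \Omega=\{w\in \mathbb A_\epsilon\cap(D_1\cup D_2):x(w)>0\}.$$

By the radius inequality, $\{0\le x\le\xi\le3\epsilon\}$ shrinks to $\{w_1,w_2\}$ as $\epsilon\to0$, so it lies in our two charts. In these charts let $\Gamma=\{x=0\}$ and $\Gamma^+=\Gamma\cap\{\phi>0\}$. Then
$$P(\Omega)\subset\mathbb A_\epsilon,\qquad Z\cap\{\xi<\epsilon\}\subset\Omega\cup\Gamma .$$

For $x>0$ and $|y|\le1$ set
$$T(x,y)=\int_{-1}^y(f/g)(2+x,v-1)\,dv .$$
Since $f/g$ is odd in $z$, this is the angle through which a Wilson orbit turns between $\mathbb A$ and either height $z=\pm(1-y)$. Hence, in the coordinates $(\xi,\theta)$,
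$$P=(x,\Theta),\qquad \Theta=\beta-T(x,y),$$
where $\beta=\theta\circ\sigma_j$ is smooth.

A *lap* is an arc of a curve $\{x=a\}$, $a>0$, on which $\Theta$ changes by $2\pi$. We measure its length using $\phi$.

**Lemma 6.** *A lap $J\subset\{x=a\}$ containing $w\in\Omega$ has length $|J|\asymp G(x(w),y(w))$. For Borel $F\ge0$,*
$$\int_JF\circ P\,d\phi\le\big(1+O(\rho(w))\big)\frac{|J|}{2\pi}\int_0^{2\pi}F(a,\theta)\,d\theta .$$
*Moreover, $P$ is a local diffeomorphism on $\Omega$.*

*Proof.* We have $G=O(\rho^2)$ and $dG=O(\rho)$. Therefore
$$-\partial_\phi\Theta=\frac{\partial_\phi y(w_j)+O(\rho)}G>0 .$$
On an interval of length $O(G)$ about $w$, the function $G$ changes by $O(\rho G)$. So $\partial_\phi\Theta$ is constant there up to a factor $1+O(\rho)$. All three assertions follow. ∎

**Proof of Theorem 3.** For each $a$, cover $\Omega\cap\{x=a\}$ by nonoverlapping laps that meet it. Their total length tends to $0$ with $\epsilon$, uniformly in $a$. Apply Lemma 6 to $F=1_Z$, use (4), and integrate in $a$. For small $\epsilon$ this gives
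$$\operatorname{area}(Z\cap\mathbb A_\epsilon)=\operatorname{area}(Z\cap\Omega)\le\tfrac12\operatorname{area}(Z\cap\mathbb A_\epsilon).$$
So $Z\cap\{\xi<\epsilon\}$ has area zero. It contains $w_1$, and Lemma 5 applies with $\alpha=2$. ∎

## 3. Local estimates

From now on the flow has type $(d,m)$. Near $w_j$, as a function of $(x,\phi)$,
$$\begin{gathered}\xi=x(1+O(\rho))+q_j\phi^m(1+O(\rho)),\\ \partial_x\xi=1+O(\rho),\qquad\partial_\phi\xi=mq_j\phi^{m-1}+O(|x|+\phi^m).\end{gathered}\tag{5}$$
For $x>0$, with $\phi_+=\max(\phi,0)$, define
$$\zeta=x+q_j\phi^m,\qquad \lambda=cmq_j\,\phi_+^{m-1}x^{-d},\qquad \mathcal E=\zeta x^{-d}+\rho^{-d}.$$
The function $\lambda$ will be the main term of the expansion of $P$, and $\mathcal E$ the error. Near $w_j$,
$$\rho\lesssim\zeta^{1/m},\qquad \xi=\zeta\,(1+O(\zeta^{1/m})),\qquad G\asymp\rho^d,\qquad \zeta^{1/m}\lambda\lesssim\mathcal E.\tag{6}$$

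On $\{\xi>0\}$ we use the flat metric $du^2+d\theta^2$, where $u=\log\xi$. Balls, distances and gradients refer to this metric. Gradients are written in the coordinates $(u,\phi)$.

**Lemma 7.** *For fixed $y\in(0,1]$, we have $\partial_xT(x,y)=-(c+o(1))x^{-d}$ as $x\downarrow0$. Near $w_j$, for $x>0$,*
$$|\nabla x|\lesssim\zeta^{1-1/m},\qquad\nabla\Theta=(0,-\lambda)+O(\mathcal E),\qquad\|DP\|\le\lambda+O(\mathcal E).$$

*Proof.* Let $\chi(v)=\partial_x(1/G_0)(1,v)$, so that $\chi(v)=O((1+|v|)^{-d-1})$. Differentiating
$$\int_{\mathbb R}\frac{dv}{G_0(x,v)}=\frac{c\,x^{1-d}}{d-1}$$
shows that $\int_{\mathbb R}\chi=-c$. The $x$-derivative of the integrand of $T$ is $\partial_x(1/G_0)(x,v)+O(|(x,v)|^{-d})$. Hence
$$x^d\,\partial_xT(x,y)=\int_{-\infty}^{y/x}\chi(v)\,dv+O(x),$$
which gives the first assertion.

If $|\phi|$ exceeds a large multiple of $x$, then $y$ has the sign of $\phi$ and $|y|\asymp\rho$. Otherwise $\rho\asymp x$. In both cases
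$$\partial_xT=x^{-d}\big(-c\,1_{\phi>0}+O(x/\rho)\big).$$
By (5) and (6), $\nabla x=(0,-mq_j\phi^{m-1})+O(\zeta)$. Also $\partial_yT=1/G$, so
$$\nabla\Theta=-\partial_xT\,\nabla x+O(\rho^{-d}).$$
Since $x|\phi|^{m-1}/\rho\le\zeta$, the formula for $\nabla\Theta$ follows. Finally, $|\nabla\log x|\lesssim\zeta^{1-1/m}/x\le\mathcal E$, which gives the bound on $DP$. ∎

**Lemma 8.** *Let $w\in\Omega$.*

*(a) Under a displacement from $w$ with $|\Delta\phi|\lesssim\rho^d$ and $|\Delta x|\lesssim x\zeta^{1/m}$, the quantities $x,\rho,\zeta,\mathcal E$ change by factors $1+O(\zeta^{1/m})$, and $\lambda$ changes by $O(\mathcal E)$. In particular, this holds along a lap through $w$.*

*(b) There are constants $1\le C_0\le C_1$, independent of $w$, with the following property. Put $L=\lambda+C_0\mathcal E$ and $\tilde L=\lambda+C_1\mathcal E$. On the ball $B(w,1/L(w))$ we have $x>0$ and $\tilde L\ge L(w)\ge1$, and $P$ is $L(w)$-Lipschitz.*

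*Proof.* (a) We have $\rho^{d-1}\lesssim\zeta^{1/m}$ and $|\Delta(\phi^m)|\lesssim\rho^{m-1+d}\lesssim\zeta^{1+1/m}$. This gives the assertion for $x,\rho,\zeta,\mathcal E$. Also $|\Delta(\phi_+^{m-1})|\lesssim\rho^{m-2+d}\lesssim\zeta$. Thus $|\Delta\lambda|\lesssim\zeta x^{-d}+\zeta^{1/m}\lambda\lesssim\mathcal E$.

(b) Follow a segment from $w$ of length at most $1/\mathcal E(w)\le\min(\rho^d,x^d/\zeta)$. As long as $x$ stays within a factor $2$ of $x(w)$, we have $\zeta\asymp\zeta(w)$. Lemma 7 then gives
$$|\Delta x|\lesssim x^d\zeta^{-1/m}\le x\zeta^{1/m}.$$
So $x$ never leaves that range, and (a) applies on all of $B(w,1/\mathcal E(w))$. On this ball, $\|DP\|\le\lambda(w)+O(\mathcal E(w))$. This determines $C_0$, and (a) then determines $C_1$. ∎

## 4. The Reeb cylinder lies in the minimal set

The strategy of making the special orbit accumulate on the whole Reeb cylinder comes from [G], [KK] and [HR1]. The following argument works for every type $(d,m)$.

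**Proposition 9.** *We have $\Sigma=\mathfrak M$ and $\Gamma^+\subset Z$.*

*Proof.* The Wilson orbit of $w_1$ spirals onto $O_1$. It crosses the entry face at points $\sigma_1(w)$ with $w\to w_1$ and $w\ne w_1$. By Lemma 4, $Z$ therefore contains points $w$ with $a=\xi(w)>0$ arbitrarily small. By (4), for such $a$ every lap of $\{x=a\}$ meets $Z$. Let $a\to0$ through these values.

In the chart at $w_1$, put $F(\phi)=\xi(a,\phi)-\xi(a,0)$. For small $a$ and $h$,
$$h^m+h\max_{[0,h]}|F'|\lesssim\max_{[0,h]}|F|.\tag{7}$$
Indeed, the Taylor polynomial of degree $m$ of $v\mapsto F(hv)$ has leading coefficient $\asymp h^m$, and the remainder is $O(h^{m+1})$ in $C^1[0,1]$. All norms on polynomials of degree at most $m$ are equivalent, so (7) follows.

Choose $h$ with $\max_{[0,h]}|F|=4\pi a^d/c$. By (7) this is possible, with $h\to0$. Then $\max_{[0,h]}|F'|\to0$ by (5), so $a^d=o(h)$. Laps meeting $[0,h]$ therefore have length $O((a+h)^d)=o(h)$. It follows that the parameters $\phi$ of points of $Z$ are $o(h)$-dense in $[0,h]$.

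Fix $y_*\in(0,1]$. The Wilson orbit starting at the point with coordinates $(x,\phi)=(a,\phi)$ reaches the heights $z=\pm(1-y_*)$ at the angle
$$\Psi(\phi)=\theta_1\pm\phi+T(\xi(a,\phi),y_*).$$
On $[0,h]$ we have $\xi=a(1+o(1))$. By Lemma 7 and (7), $\Psi$ has oscillation at least $4\pi-o(1)$ and Lipschitz constant $O(1/h)$. Its values at points of $Z$ are therefore $o(1)$-dense modulo $2\pi$.

So every point of the open Reeb cylinder is a limit of points on Wilson orbits starting in $Z\cap\{\xi>0\}$. By Lemma 4, $\Sigma$ contains the part of the cylinder outside the inserted regions, and hence its closure, the notched Reeb cylinder. Thus $\mathfrak M\subset\Sigma$, and minimality gives equality.

If $w\in\Gamma^+$, then $x(w)=0$ and $y(w)>0$. So $\sigma_j(w)$ lies in the notched Reeb cylinder, and $w\in Z$. ∎

This proves Theorem 2(a). It also shows that Lemma 5 applies to
$$V=\{\epsilon/4<\xi<\epsilon/2\}.$$

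## 5. Upper bounds

### A transfer estimate

For $0<p\le s$ and a measure $\mu$ on $\mathbb A_\epsilon$, put
$$\mathcal P_p\mu=P_*\big(\tilde L^p\,\mu|_\Omega\big).$$

**Lemma 10.** *There is a constant $C$ such that, for every positive $C^1$ function $h$ on $(0,\infty)$ with $|\xi h'|\le2h$,*
$$\mathcal P_p\big(h(\xi)\,dA\big)\le(\mathcal K_ph)(\xi)\,dA,\qquad \mathcal K_ph(x):=\frac1{2\pi}\sum_{j=1}^2\int_{\mathbb R}(\lambda^p+C\mathcal E^p)\,h(\zeta)\,d\phi .$$
*For $h(\xi)=\xi^{-b}$ with $5/6<b\le3/2$, and for $0<x<1$,*
$$\mathcal K_ph(x)=x^{-b+(1-p/s)/m}\big(\kappa(p,b)+O(x^{p/m})\big),\tag{8}$$
*where $\kappa(p,b)<\infty$ and $\kappa(s,1+t/m)=\kappa$.*

*Proof.* We estimate $\int_\Omega\tilde L^p\,h(\xi)\,F\circ P\,dA$ for $F\ge0$. By (5), $dA=(1+O(\rho))\,dx\,d\phi$. Cover each level of $x$ in $\Omega$ by nonoverlapping laps. By Lemma 8(a) and (6), on each lap
$$\big(1+O(\zeta^{1/m})\big)\sup\big(\tilde L^ph(\xi)\big)\le\inf\big((\lambda^p+C\mathcal E^p)h(\zeta)\big).$$
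Here we used $(A+B)^p\le A^p+B^p$ and $\zeta^{1/m}\lambda^p\le(\zeta^{1/m}\lambda)^p\lesssim\mathcal E^p$. Now apply Lemma 6, sum over the laps, and integrate in $x$. This proves the first assertion.

For (8), substitute $\phi=(x/q_j)^{1/m}v$. Then $\zeta=x(1+v^m)$ and $\lambda=cmq_j^{1/m}x^{-1/(ms)}v_+^{m-1}$. The term $\lambda^p$ gives the main term, with
$$\kappa(p,b)=\frac{(cm)^p}{2\pi}\sum_jq_j^{(p-1)/m}\int_0^\infty\frac{v^{(m-1)p}}{(1+v^m)^b}\,dv .$$
By (1), $\kappa(s,1+t/m)=\kappa$.

The two terms of $\mathcal E$ contribute $O(x^{-b+1/m-p(d-1)})$ and $O(x^{-b+(1-dp)/m})$. All the integrals converge, because $b>p+1/m$ and $dp<1$. The first contribution is the error stated in (8). The second is no larger, since $d\le m(d-1)$. ∎

Let
$$\Lambda=\{w:P^Nw\in\Omega\text{ for all }N\ge0\},\qquad L_N=\prod_{k<N}L\circ P^k,$$
and define $\tilde L_N$ in the same way.

### Box dimension

**Proposition 11.** $\overline{\dim}_B(Z\cap V)\le2-p$ *for every $p\in(0,s)$, once $\epsilon$ is small enough in terms of $p$.*

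*Proof.* The measure $\nu=\xi^{-9/10}dA$ on $\mathbb A_\epsilon$ is finite. By (8), $\mathcal P_p\nu\le\nu/2$ for small $\epsilon$. Since $\tilde L\ge1$, we get $\nu(\Lambda)\le2^{-N}\nu(\mathbb A_\epsilon)$ for all $N$. So $\nu(\Lambda)=0$.

Put $R(w)=\min(1,\operatorname{dist}(w,Z))$. We claim that
$$R(w)\ge R(Pw)/L(w)\qquad(w\in\Omega).$$
Indeed, by Lemma 8(b) and (4), a point of $Z$ closer to $w$ than this would be mapped to a point of $Z$ at distance less than $R(Pw)$ from $Pw$.

Decompose $\mathbb A_\epsilon\setminus\Lambda$ according to the first $N\ge0$ with $P^Nw\notin\Omega$. This gives
$$\int_{\mathbb A_\epsilon}R^{-p}\,d\nu\le\sum_{N\ge0}\int_{\mathbb A_\epsilon\setminus\Omega}R^{-p}\,d(\mathcal P_p^N\nu)\le2\int_{\mathbb A_\epsilon\setminus\Omega}R^{-p}\,d\nu .$$

We check that the last integral is finite. Over $0<\xi<3\epsilon$, the set $Z$ lies in $\{x\ge0\}$. This region is bounded by four arcs of $\Gamma$, which are $1$-Lipschitz graphs over $u$ by (5). So on each circle $\{\xi=a\}$, outside $\Omega$, the function $R$ is at least a constant times the angular distance to four points. Since $p<1$, the integrals over these circles are uniformly bounded.

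By Chebyshev's inequality, the $\delta$-neighbourhood of $Z\cap V$ has area $O_\epsilon(\delta^p)$. The proposition follows. ∎

With Lemma 5, this gives $\overline{\dim}_B\Sigma\le3-s$.

### Hausdorff measure

**Proposition 12.** *If $\kappa=1$, then $\mathcal H^{2-s}(Z\cap V)<\infty$. If $\kappa<1$, this measure is zero.*

*Proof.* Assume $\kappa\le1$. The set $(Z\cap V)\setminus\Lambda$ lies in $\bigcup_NP^{-N}\Gamma$, a countable union of smooth curves. It is therefore enough to consider $\Lambda\cap V$.

*Step 1: a bound on the iterates of $\mathcal P_s$.* Put
$$b=1+\frac tm,\qquad \alpha=\frac s{2m},\qquad \psi(\xi)=\frac1{1+\xi^\alpha},\qquad h=\xi^{-b}\psi,\qquad\nu=h\,dA.$$
In the integral defining $\mathcal K_sh(x)$ we have $\psi(\zeta)\le\psi(x)$. On $\{\zeta\ge2x\}$ we have $\psi(x)-\psi(\zeta)\gtrsim x^\alpha$, and this region carries a fixed positive share of the main term in (8). So for some $c_1>0$ and all small $x$,
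$$\mathcal K_sh(x)\le h(x)\big(\kappa-2c_1x^\alpha+O(x^{2\alpha})\big)\le h(x)(\kappa-c_1x^\alpha).$$

Fix $\epsilon$ small. For the rest of the proof, constants may depend on it. Let $\mu_0$ be area on $\{\epsilon/8\le\xi\le3\epsilon/4\}$, and let $\mu_N=\mathcal P_s^N\mu_0$. We have shown that $\kappa^{-1}\mathcal P_s\nu+c_2\mu_0\le\nu$ for some $c_2>0$. Iterating gives $c_2\sum_N\kappa^{-N}\mu_N\le\nu$. Consequently
$$\sum_{N\ge n}\mu_N\lesssim\kappa^n\nu\qquad(n\ge0).\tag{9}$$

*Step 2: a covering.* Fix $n$ and small numbers $0<\delta<\delta_0$. Let
$$X=\{w\in\Lambda\cap V:\xi(P^nw)>\delta_0\}.$$
For $w\in X$, the sequence $\xi(P^kw)$ decreases to $0$ by (3). Let $N=N(w)>n$ be the first time it is at most $\delta$. Put
$$r(w)=\frac{\xi(P^Nw)^{1/m}}{L_N(w)}\le\delta^{1/m}.$$

Let $w'\in B(w,r(w))$. Since $r(w)L_k(w)\le1/L(P^kw)$ for $k<N$, Lemma 8(b) gives inductively
$$\operatorname{dist}(P^kw',P^kw)<r(w)L_k(w)\qquad(0\le k\le N).$$
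It also gives $P^kw'\in\Omega$ for $k<N$, and $\tilde L_N(w')\ge L_N(w)$. In particular $\xi(P^{N-1}w')>\delta/2$.

Since $P^Nw\in\Omega$, the point $P^Nw'$ satisfies $\xi(P^Nw')\asymp\xi(P^Nw)$ and lies in
$$H=\{0<\xi\le2\delta,\ \min_j|\theta-\theta_j|\le C\xi^{1/m}\}$$
for a fixed constant $C$. Thus, with $F=\xi^{-s/m}1_H$,
$$r(w)^{2-s}\lesssim\int_{B(w,r(w))}\tilde L_N^s\;\big(1_{\xi>\delta/2}\circ P^{N-1}\big)\,\big(F\circ P^N\big)\,d\mu_0 .$$

Choose disjoint balls $B(p_i,r(p_i))$, with $p_i\in X$, whose fivefold enlargements cover $X$. Sum the last inequality over these balls, grouping them by the value of $N$. By (9),
$$\sum_ir(p_i)^{2-s}\lesssim\kappa^n\int_{\Omega\cap\{\xi>\delta/2\}}\tilde L^s\;F\circ P\,d\nu .$$
On $\{\xi>\delta/2\}$ we have $h\lesssim\delta^{-t/m}\xi^{-1}$. Lemma 10, applied to the weight $\xi^{-1}$, bounds the right side by a constant times
$$\kappa^n\delta^{-t/m}\int F\,\xi^{-1}dA\lesssim\kappa^n\delta^{-t/m}\int_0^{2\delta}\xi^{t/m-1}\,d\xi\lesssim\kappa^n .$$

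The constants do not depend on $n$, $\delta$ or $\delta_0$. Let $\delta\to0$, and then let $\delta_0\to0$, so that $X$ increases to $\Lambda\cap V$. We obtain $\mathcal H^{2-s}(\Lambda\cap V)\lesssim\kappa^n$ for every $n$. ∎

## 6. Lower bounds

We construct a Cantor subset of $Z$, together with a measure on it, in every circle $\{\xi=a_0\}\subset V$.

### Turns and their children

Fix an angle $\theta_*\ne\theta_1,\theta_2$. A *turn* is a $C^1$ graph $u=u(\theta)$, $\theta_*\le\theta\le\theta_*+2\pi$, that lies in $\mathbb A_\epsilon$ and satisfies $|u'|\le\xi^{1/m}$. Its *height* $a$ is the value of $\xi$ at $\theta_*$. On the whole turn, $\xi=a(1+O(a^{1/m}))$. Every turn crosses $\Gamma^+$, so by Proposition 9 every turn meets $Z$.

Put $\gamma=1/(m(d+m))$ and $\eta=a^\gamma$, so that $a^{1/m}=\eta^{d+m}$. The two *windows* of the turn are the arcs
$$\phi=(a/q_j)^{1/m}v,\qquad\eta\le v\le1-\eta\qquad(j=1,2).$$
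On a window, (5) gives $x=a(1-v^m+O(\eta^{d+m}))$. Hence $0<x<a$, and
$$\lambda=(1+O(\eta))\lambda_*,\qquad \lambda_*:=cmq_j^{1/m}a^{-1/(ms)}v^{m-1}(1-v^m)^{-d}.$$
Moreover,
$$\mathcal E/\lambda\lesssim a^{1/m}\eta^{1-m}+a^{(d-1)(m-1)/m}\eta^{1-d-m}\lesssim\eta .$$
By Lemma 7, along the window we have
$$\Big|\frac{d\Theta}{d\theta}\Big|=(1+O(\eta))\lambda_*,\qquad \Big|\frac{d\log x}{d\Theta}\Big|\lesssim x^{d-1}\eta^{1-m}\le\eta\,x^{1/m}.\tag{10}$$
Since $\lambda\gtrsim\mathcal E/\eta$ and $\mathcal E$ is large, we also have $|d\Theta/d\theta|\ge M:=\epsilon^{-\gamma}$.

By (10), $P$ maps each window onto a spiral made of finitely many turns and at most two incomplete pieces. Call these turns the *children* of the given turn. For a child $\tau'$, let

- $J(\tau')$ be its preimage in the window;
- $a'<a$ be its height;
- $e(\tau')$ be the maximum of $|d\Theta/d\theta|$ on $J(\tau')$.

Each $J(\tau')$, and each leftover piece of a window, has $v$-length $O(a^{d-1}\eta^{1-m})=O(\eta^2)$. So $v$, $1-v^m$ and $|d\Theta/d\theta|$ are constant on it up to factors $1+O(\eta)$.

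### Weights

Put $\omega(\tau')=e(\tau')^{-t}(a'/a)^{t/m}$. Since $\Theta$ changes by $2\pi$ on $J(\tau')$,
$$\begin{aligned}\omega(\tau')&=\frac{1+O(\eta)}{2\pi}\int_{J(\tau')}\lambda_*^{\,s}\,(1-v^m)^{t/m}\,d\phi\\&=(1+O(\eta))\frac{(cm)^sq_j^{-t/m}}{2\pi}\int_{J(\tau')}\frac{v^{(m-1)s}}{(1-v^m)^s}\,dv .\end{aligned}\tag{11}$$
By (1), the weights of all the children sum to $\kappa+O(\eta^t)$. The children with $a'\le a/2$ have total weight $\gtrsim1$.

Let $\varphi(a)=1-a^{\gamma t/2}$. Then $\varphi(a')\ge\varphi(a)$ for every child, and $\varphi(a')-\varphi(a)\gtrsim\eta^{t/2}$ when $a'\le a/2$. This gain exceeds the error $O(\eta^t)$, so
$$\sum_{\tau'}\omega(\tau')\varphi(a')\ge\kappa\,\varphi(a).$$
Give the children probabilities $\pi(\tau')$ proportional to $\omega(\tau')\varphi(a')$. Then
$$\pi(\tau')\le\kappa^{-1}\omega(\tau')\,\varphi(a')/\varphi(a).\tag{12}$$

### The Cantor set

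Start from the turn $\tau_0=\{\xi=a_0\}$. A chain of successive children $\tau_0,\dots,\tau_N$, with heights $a_0,\dots,a_N$, determines an interval $I_N\subset\tau_0$ that $P^N$ maps onto $\tau_N$. On $I_N$, the absolute value of the angular derivative of $P^N$ lies between $M^N$ and $e_N:=\prod_{k=1}^Ne(\tau_k)$.

By (4), each $I_N$ meets $Z$. Each infinite chain therefore determines a point of the closed set $Z$. Distinct chains give distinct points, because $I_{N+1}$ lies in the interior of $I_N$. Let $E\subset Z$ be the resulting Cantor set.

The probabilities $\pi$ define a probability measure $\mu$ on $E$. It has no atoms, since each $\pi(\tau')\le1/2$. By (12),
$$\mu(I_N)\le2\kappa^{-N}e_N^{-t}(a_N/a_0)^{t/m}.\tag{13}$$

**Lemma 13.** *Let $U\subset\tau_0$ be an interval with distinct endpoints in $E$, and let $I_N$ be the deepest construction interval containing $U$. Then*
$$\mu(U)\lesssim a_0^{-t/m}\kappa^{-N}|U|^t .$$

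*Proof.* The arc $U'=P^N(U)$ has angular length $\ell\le e_N|U|$. Consider a child $\tau'$ of $\tau_N$ whose interval $I_{N+1}$ meets $E\cap U$. Then $U'$ contains a point of $J(\tau')$ that $P$ maps into a window of $\tau'$. It also contains an endpoint of $J(\tau')$, because $U\not\subset I_{N+1}$.

The windows stay a fixed distance from $\theta_*$, and $d\Theta/d\theta$ is nearly constant on $J(\tau')$. Hence $|U'\cap J(\tau')|\gtrsim|J(\tau')|$. The intervals $J(\tau')$ in question therefore have total $v$-length $O(\ell a_N^{-1/m})$.

For every Borel set $S\subset[0,1]$ we have $\int_S(1-v)^{-s}dv\le|S|^t/t$. By (11) and (12), these children have total probability $O\big((\ell a_N^{-1/m})^t\big)$. Multiplying by (13) proves the lemma. ∎

We now apply the mass distribution principle.

- If $\kappa=1$, then $\mathcal H^t(E)\gtrsim a_0^{t/m}$.
- If $\kappa>1$, then $\mathcal H^t(E)=\infty$. Indeed, for each $n$ the sets $E\cap I_n$ form a finite disjoint family of compact sets, so $N\to\infty$ uniformly as $|U|\to0$.
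- If $\kappa<1$, then $|U|\le2\pi M^{-N}$ gives $\mathcal H^{t'}(E)\gtrsim a_0^{t/m}$, where $t'=t-\log(1/\kappa)/\log M$. Note that $t'\to t$ as $\epsilon\to0$.

**Proof of Theorem 2(b) and (c).** The three statements above hold for every $a_0\in(\epsilon/4,\epsilon/2)$. By (2) and Lemma 5, they give $\dim_H\Sigma\ge2+t=3-s$ for every value of $\kappa$. They also give $\mathcal H^{3-s}(\Sigma)>0$ when $\kappa=1$, and $\mathcal H^{3-s}(\Sigma)=\infty$ when $\kappa>1$. Propositions 11 and 12, with Lemma 5, give the matching upper bounds. ∎

## 7. Comparison with the numerical bound in [I]

The model in [I] has $G$ proportional to $x^2+y^2$ and $\xi=x+\phi^2$. Its radius inequality is not strict on $\{\phi=0\}$, but the construction in Section 6 does not use strictness. It uses only the local estimates and three properties of $Z$: it is closed, it contains $\Gamma^+$, and it contains the $P$-preimages of its points.

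The planar set analysed in [I] is the closure of the iterated preimages of $\Gamma^+$, so it has these three properties. Its dimension is therefore at least $5/3$, and the bound $2.51826$ cannot hold.

The discrepancy arises in the proof of [I, Proposition 9.3]. In the notation of that paper, the curve $\gamma_{i,j}$ is taken to meet the transversal at parameter about $\sqrt{K/j}$ for all large $i$ and $j$. But $\gamma_{i,j}$ is an image of $\gamma_i$, which is defined only up to parameter about $\sqrt{K/i}$. The estimate thus fails when $i$ exceeds $j$ by a definite factor. These transitions correspond to the children in Section 6, and they are the ones that carry the dimension.
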